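\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{step}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
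\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark*}{Remark}

\title{Quadratic pairs of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A connected group of finite Morley rank acting faithfully and irreducibly on an elementary abelian $p$-group is linear, and algebraic modulo its centre, as soon as one non-trivial element acts quadratically. This classifies the connected quadratic pairs of finite Morley rank in every odd characteristic, $3$ included. Nothing is assumed about the group or its sections.
\end{abstract}

\section{Introduction}\label{S:Introduction}

An automorphism $a$ of an abelian group is \emph{quadratic} if $(a-1)^2 = 0$. Thompson found that this one identity is enough to recognise finite groups of Lie type.

\begin{fact*}[Thompson's Quadratic Pairs Theorem, \cite{Thompson}; not used]
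Let $G$ be a non-trivial finite group acting faithfully and irreducibly on a vector space $V$ over $\F_p$, with $p \geq 5$. If $G$ is generated by quadratic elements, then it is a central product of quasisimple groups of Lie type in characteristic $p$, and $V$ is a tensor product of quadratic modules for the factors.
\end{fact*}

Model theory has its own recognition problem. Deloro conjectured in \cite{DStudy} that irreducible modules of finite Morley rank for a semisimple algebraic group obey Steinberg's tensor product theorem, and verified this for $\SL_2(\K)$ in low rank. Borovik has since proved it \cite{BFinite}. In that problem the acting group is known beforehand. The modules produced by binding groups and primitive permutation groups come with an \emph{unknown} group, which might be a counterexample to the Cherlin--Zilber algebraicity conjecture. The natural statement to aim at is therefore the following.

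\begin{conjecture*}
Let $(G, V)$ be a faithful, irreducible module of finite Morley rank, with $G$ connected. Then $V$ is a finite-dimensional vector space over a definable, algebraically closed field, and $G$ acts linearly.
\end{conjecture*}

We do not prove this in full. We prove it under Thompson's hypothesis, imposed on a single element (see \S\ref{s:theorem} for the complete statement).

\begin{theorem*}
The conjecture holds whenever $G$ contains a non-trivial quadratic element. If moreover $V$ has odd prime exponent and $G$ is generated by quadratic elements, then $G$ is a central product of simple algebraic groups and $V$ is a tensor product of explicitly listed fundamental modules.
\end{theorem*}

This solves, for connected groups, the problem of classifying quadratic pairs of finite Morley rank posed by Borovik and Deloro \cite[Problem 10]{BDSurvey}.

\subsection{Ranked Modules}\label{s:modules}

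We work in a structure of finite Morley rank; $\rk$ is the rank and $H^\circ$ the connected component of a definable group $H$. A \emph{module} $(G, V)$ is a definable action of a definable group $G$ on an infinite, connected, definable abelian group $V$. It is \emph{irreducible} if $0$ and $V$ are the only definable $G$-invariant subgroups. An irreducible module is torsion-free or has prime exponent.

The convention of \cite{DStudy} only forbids proper \emph{infinite} definable submodules. If a connected group acts non-trivially on such a module, then $C_V(G)$ is finite and $V/C_V(G)$ is irreducible in our sense.

The following results from \cite{BNGroups} will be used freely.
\begin{itemize}
\item
Zilber's Indecomposability Theorem [Theorem 5.26]. Connected definable subgroups generate a connected definable subgroup. For connected $H$ and $x$ in an $H$-module, the subgroup $[H, x]$ is connected and definable, uniformly in $x$.
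\item
Zilber's Field Theorem [Theorem 9.1]. If an infinite abelian group acts faithfully on a module with no proper infinite definable submodule, then the ring it generates is a definable field.
\item
A definable ring without zero divisors is a field, finite or algebraically closed. An infinite definable field has no proper infinite definable subfield and no non-trivial definable group of automorphisms [Chapter 8].
\item
In a connected group with no non-trivial abelian normal subgroup, the socle is a direct product of finitely many definable, simple, normal subgroups, and has trivial centraliser [Chapter 7]. A connected definable group of automorphisms of a simple algebraic group is inner [Theorem 8.4].
\end{itemize}

\subsection{On the Conjecture}\label{s:conjecture}

\paragraph{1. Null characteristic.}
For torsion-free $V$ the conjecture is a theorem of Loveys and Wagner \cite{LW}. The integers then provide infinitely many endomorphisms commuting with $G$, which is what the general linearisation theorems require \cite{MP, DW}. In exponent $p$ they provide only $\F_p$.

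\paragraph{2. Known groups.}
After the low rank cases of \cite{DActions, DStudy}, the algebraic case was settled as follows.

\begin{fact}[Borovik, {\cite[Theorem 4]{BFinite}}; used only for $p = 2$]\label{f:Borovik}
A faithful, irreducible module of finite Morley rank and exponent $p$ for a connected algebraic group over an algebraically closed field $\K$ of characteristic $p$ carries an invariant $\K$-vector space structure.
\end{fact}

Its proof goes through the finite subgroups $\G(\F_q)$, which an unknown group does not offer.

\paragraph{3. Unknown groups.}
Linearity has been obtained for modules of rank $2$ and $3$ \cite{DActions, BDRank3} and under maximal generic transitivity \cite{BB}. Beyond rank $2$, these proofs draw heavily on the classification programme for simple groups. The conjecture implies a case of that programme's goal, because of the next result.

\begin{fact}[Poizat, {\cite[Th\'eor\`eme 1]{Poizat}}]\label{f:Poizat}
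Let $\K$ be a field of finite Morley rank and positive characteristic. Every infinite, simple, definable subgroup of $\GL_d(\K)$ is definably isomorphic to an algebraic group over $\K$.
\end{fact}

Conjecture 8 of \cite{BDSurvey} asks for algebraicity of simple groups with a module of odd exponent, but leaves out the groups without involutions. Our theorem needs no such exclusion, either for $G$ or for its sections.

\paragraph{4. Quadratic action.}
For finite groups, characteristic $3$ is much harder than Thompson's case. It has exceptions, such as the double covers of the alternating groups, and Chermak's treatment \cite{Chermak} uses the classification of the finite simple groups. Timmesfeld \cite{Timmesfeld} studied quadratic pairs for infinite groups, with a vector space structure given from the outset. Here that structure is the main thing to be found.

\subsection{The Result and its Consequences}\label{s:theorem}

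\begin{theorem*}
Let $(G, V)$ be a faithful, irreducible module of finite Morley rank, with $G$ connected and $V$ of prime exponent $p$. Suppose that $G$ contains a non-trivial quadratic element. Then:
\begin{enumerate}
\item\label{t:linear}
$\K = \End_G(V)$ is a definable, algebraically closed field, over which $V$ is finite-dimensional;
\item\label{t:algebraic}
$G/Z(G)$ is a direct product of simple algebraic groups over $\K$;
\item\label{t:list}
if $p$ is odd and $G$ is generated by its quadratic elements, then
\[(G, V) = (G_1 \ast \dots \ast G_k,\ V_1 \otimes_\K \dots \otimes_\K V_k),\]
where $G_i$ is the image of a simply connected simple algebraic group over $\K$ in an irreducible rational module $V_i$ whose highest weight is in the following table (Bourbaki numbering).
\end{enumerate}
\[\begin{array}{c|c|c|c|c|c|c}
A_\ell,\ C_\ell & B_\ell & D_\ell & E_6 & E_7 & F_4 & G_2\\\hline
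\omega_1, \dots, \omega_\ell & \omega_1, \omega_\ell & \omega_1, \omega_{\ell-1}, \omega_\ell & \omega_1, \omega_6 & \omega_7 & \omega_4 & \omega_1;\ \omega_2 \text{ if } p = 3
\end{array}\]
\end{theorem*}

Every pair in the table does occur. There is no table for $p = 2$, where every involution is quadratic. Two consequences are proved in \S\ref{s:consequences}. The first shows that a simple group with a non-trivial quadratic element on some faithful module of exponent $p$ satisfies the Cherlin--Zilber conjecture. It is also a $p$-stability theorem for groups without simple algebraic quotients. The second linearises the modules responsible for the failure of Thompson factorisation.

\subsection{On our Methods}\label{s:methods}

The ring generated by $G$ in $\End(V)$ is only a union of definable sets, and it has no trace or determinant. Its subrings generated by two quadratic elements, however, are of $2\times 2$ type. This observation, and the choice of quadratic elements with smallest commutator, come from the finite theory \cite{Gorenstein, Thompson}. Three things are added to them.

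\begin{itemize}
\item
A substitute for Zariski density (Lemma \ref{l:density}): on a group generated by connected abelian $p$-subgroups, a ring identity which holds generically holds everywhere.
\item
An induction through centralisers of involutions (Proposition \ref{p:field}), showing that quadratic elements cannot all generate finite groups in pairs. Together with density, this removes the exceptions in characteristic $3$.
\item
A proof that the resulting field acts on the whole module (Proposition \ref{p:linear}). A root subgroup is shown to be a Jordan ring without zero divisors, and then a field.
\end{itemize}

For odd $p$, the group is identified only after linearity is known, and the classification programme enters only through two general results on torsion. For $p = 2$ linearity follows quickly from known theorems.

\section{General Tools}\label{S:Tools}

From now on all modules have exponent $p$, and $r = \rk V$. The hypotheses and conclusions are unaffected by passing to an elementary extension, so we assume that the structure is $\aleph_1$-saturated.

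\subsection{Abstract Tools 1: Endomorphism Fields}\label{s:schur}

The first two lemmas are forms of well-known arguments; compare \cite{MP, DW}.

\begin{lemma}\label{l:schur}
Let $(H, W)$ be an irreducible module. Then $W$ is a simple $\Z[H]$-module, and the ring $\End_H(W)$ of all its endomorphisms is a definable field acting definably.
\end{lemma}
\begin{proof}
In any $H$-module, the submodule generated by $x$ is $\sum_h h(\F_p x + [H^\circ, x])$, where $h$ runs over representatives of $H/H^\circ$. It is therefore definable, uniformly in $x$. So $W$ is simple and $\End_H(W)$ is a division ring.

Fix $v \in W\setminus\{0\}$. The graph of an $H$-homomorphism $f$ from $W$ to any module is the submodule generated by $(v, f(v))$. It is a definable condition on $v'$ that $(v, v')$ generate a graph. So the division ring is definable, hence a field.
\end{proof}

Call an irreducible module $(H, W)$ \emph{linear} if $\End_H(W)$ is infinite. This field is then algebraically closed, and $W$ has finite dimension over it because its rank is finite.

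\begin{lemma}\label{l:clifford}
Let $(G, V)$ be faithful, irreducible and not linear, with $G$ connected. Let $N \neq 1$ be a connected definable normal subgroup. Then $V$ is irreducible under $N$, and $\End_N(V)$ is finite.
\end{lemma}
\begin{proof}
Since $C_V(N) = 0$, there is an irreducible $N$-submodule $W$, and $V$ is a finite direct sum of $G$-translates of $W$. By the previous proof, the elements $g$ such that $gW \simeq W$ as $N$-modules form a definable subgroup. It has finite index, so it is $G$. Thus $V \simeq W^k$ and $\End_N(V) \simeq M_k(F)$, where $F = \End_N(W)$.

The connected group $G$ acts definably on the centre $F$ of this ring, hence trivially. So $F \subseteq \End_G(V)$ is finite. Then $V$ has finitely many simple $N$-submodules, $G$ normalises each of them, and $V = W$.
\end{proof}

\begin{lemma}\label{l:lineargroups}
Let $\K$ be an infinite definable field of characteristic $p$.
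\begin{enumerate}
\item
If $G \leq \GL_d(\K)$ is definable, connected and irreducible, then $G/Z(G)$ is a direct product of groups definably isomorphic to simple algebraic groups over $\K$.
\item
A definable, Zariski dense subgroup of $\SL_2(\K)$ is equal to $\SL_2(\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected definable soluble normal subgroup of $G$ has an eigenvector, by the Lie--Kolchin theorem. Its finitely many weight spaces are normalised by $G$, so it consists of scalars. Hence an abelian normal subgroup of $\bar G = G/Z(G)$ is finite, and so central. If $x$ maps into it, then $g \mapsto [x, g]$ is a definable homomorphism from $G$ to the $d$-th roots of unity, and $x \in Z(G)$.

So $\bar G \leq \PGL_d(\K)$ has no non-trivial abelian normal subgroup. The factors of its socle are algebraic by Fact \ref{f:Poizat}, and $\bar G$ induces inner automorphisms on each. Therefore $\bar G$ equals its socle.

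For the second statement, apply the first to the connected component. Its image in $\PSL_2(\K)$ has rank at least $3\rk\K$, so it is all of $\PSL_2(\K)$.
\end{proof}

\subsection{Abstract Tools 2: Unipotence and Density}\label{s:density}

\begin{definition}
A set $Y$ of definable automorphisms of $V$ is \emph{unipotent} if, for some $k$, all products $(y_1 - 1)\cdots(y_k - 1)$ with $y_i \in Y$ vanish. A group is \emph{elementary} if it is definable, connected and abelian, and its exponent divides $p$. We write $G^+$ for the subgroup generated by the elementary subgroups of $G$. It is definable, connected and normal.
\end{definition}

For unipotent $Y$, the connected definable subgroups $V^{(0)} = V$, $V^{(j+1)} = \sum_{y \in Y}(y-1)V^{(j)}$ decrease strictly until they reach $0$. So one may take $k = r$, and $Y$ generates a nilpotent $p$-group of bounded exponent. A finite $p$-group is unipotent. Since the bound $r$ is uniform, so is every locally finite $p$-group, in particular every elementary group. It also follows that no non-trivial $p$-torus acts faithfully on $V$.

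The next proof adapts the argument of Alperin and Lyons for the Baer--Suzuki theorem \cite{AL}.

\begin{lemma}\label{l:baer}
Let $(G, V)$ be a faithful module and let $X \subseteq G$ be definable and invariant under conjugation by its own elements. If every two-element subset of $X$ is unipotent, then so is $X$.
\end{lemma}
\begin{proof}
By Zorn's lemma, every unipotent subset of $X$ lies in a maximal one. A maximal one, $P$, equals $X \cap U_P$, where $U_P$ is the subgroup of $G$ acting trivially on the factors of the series $(V^{(j)})$ attached to $P$. Each $V^{(j+1)}$ is already the sum of at most $r$ of the terms defining it. So the sets $P$ belong to a uniformly definable family.

Suppose that there are at least two. By stability we can choose $P \neq Q$ such that $D = P \cap Q$ is maximal under inclusion. Note that $\langle D\rangle \cap X = D$. The group $\langle P\rangle$ is nilpotent and normalises $P$. Take a subnormal series $(E_i)$ from $\langle D\rangle$ to $\langle P\rangle$, and the first $i$ such that $E_i \cap P \neq D$. Any $x \in (E_i \cap P)\setminus D$ normalises $E_{i-1}\cap P = D$. In the same way some $y \in Q\setminus D$ normalises $D$.

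The unipotent set $\{x, y\}$ preserves the series attached to $D$. Hence $D \cup \{x, y\}$ is unipotent, and lies in a maximal unipotent set $R$. By the choice of $D$ we get $P = R = Q$, a contradiction.
\end{proof}

A map $F$ between abelian groups is \emph{polynomial} if, for some $d$, all its $d$-fold differences vanish. Sums and products of polynomial maps with values in a ring are polynomial.

\begin{lemma}[Density]\label{l:density}
Let $H$ be a group generated by a family $\cU$ of connected definable abelian subgroups. Let $F$ be a map from $H$ to an abelian group, with definable zero set. Suppose that $u \mapsto F(hu)$ is polynomial on $U$ for all $h \in H$ and $U \in \cU$. If $F$ vanishes generically, then $F = 0$.
\end{lemma}
\begin{proof}
First let $H$ be abelian and $F$ polynomial, with vanishing $d$-fold differences. Given $x$, choose $y_1, \dots, y_d$ generic and independent over $x$ and the parameters. Then $F(x)$ is a signed sum of the values $F(x\prod_{i \in S} y_i)$ for $S \neq \emptyset$. All these arguments are generic, so $F(x) = 0$.

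In general, suppose that $Y = \{h : F(h) \neq 0\}$ is non-empty, and let $U \in \cU$. By the first case, for each $h \in Y$ the set of $u \in U$ with $hu \notin Y$ is not generic. Hence for generic $u \in U$ we have $\rk(Yu\setminus Y) < \rk Y$. As $Y$ and $Yu$ have the same rank and degree, their symmetric difference has rank less than $\rk Y$.

The elements $u \in H$ with this last property form a definable subgroup. It contains every $U \in \cU$, so it is $H$. Therefore $Y$ is generic in the connected group $H$, contrary to the hypothesis.
\end{proof}

If $U$ is an elementary group acting on $V$, then the map $U \to \End(V)$ is polynomial, since its $r$-fold differences are the products $u(u_1 - 1)\cdots(u_r - 1) = 0$. So \emph{Lemma \ref{l:density} applies on $G^+$ to any map built from $g$, $g^{-1}$ and fixed definable homomorphisms by sums and products.}

\subsection{Abstract Tools 3: Jordan Rings}\label{s:jordan}

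\begin{lemma}\label{l:jordan}
Let $p$ be odd and let $J$ be a definable additive group of endomorphisms of a connected group $L$ of exponent $p$. Suppose that:
\begin{itemize}
\item $J$ contains an infinite definable field $\K$ whose unit is the identity of $L$;
\item $xyx \in J$ for all $x, y \in J$;
\item every non-zero element of $J$ is surjective.
\end{itemize}
Then $J = \K$.
\end{lemma}
\begin{proof}
The group $J$ is closed under squares, hence under products of commuting elements. A product of non-zero elements of $J$ is non-zero. For a definable $S \subseteq J$, let $J_S$ be the centraliser of $S$ in $J$, and let $Z(S)$ consist of the elements of $J_S$ which commute with all of $J_S$. This is a definable commutative ring without zero divisors, so it is a field, finite or algebraically closed.

Fix $x \in J$. We show by induction on $k$ that $x$ commutes with the subfield $F \leq \K$ of order $p^{2^k}$. This is clear for $k = 0$. Assume it for $k$, let $\alpha \in F$ be a non-square, and take $\iota \in \K$ with $\iota^2 = \alpha$. The element $y = x - \alpha^{-1}\iota x\iota$ lies in $J$, commutes with $F$, and satisfies
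\[\iota y = \iota x - x\iota = -y\iota.\]

Suppose $y \neq 0$. The field $E = Z(F \cup \{\iota, y\})$ contains $\alpha$ and $y^2$. Ternary quadratic forms over $E$ are isotropic, so $s^2 = \alpha t^2 + y^2u^2$ for some $s, t, u \in E$, not all zero. Then $z = t\iota + uy \in J$ satisfies $(z - s)(z + s) = 0$, whence $z = \pm s$. In particular $z$ commutes with $\iota$ and $y$, which gives $2uy\iota = 2t\iota y = 0$. So $u = t = s = 0$, a contradiction. Hence $y = 0$ and $x$ commutes with $F(\iota)$, completing the induction.

The centraliser of $x$ in $\K$ is thus an infinite definable subfield, so it is $\K$. Now $Z(\K \cup \{x\})$ is a definable field containing $\K$ and $x$, and therefore $x \in \K$.
\end{proof}

\subsection{Applied Tools: Two Quadratic Elements}\label{s:pairs}

In this subsection $p$ is odd and $(G, V)$ is a faithful module.

\begin{notation}\label{n:pair}
Let $a = 1 + n$ and $b = 1 + m$ be quadratic elements of $G$, and let $H$ be the smallest definable subgroup containing them. Put
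\[\tau = \tau(a, b) = nm + mn = ab + (ab)^{-1} - 2.\]
An endomorphism is \emph{algebraic} if it is a root of a non-zero polynomial over $\F_p$, and \emph{transcendental} otherwise. A non-trivial quadratic element $a$ is \emph{minimal} if $\rk nV$ is least among the non-trivial quadratic elements of $G$.
\end{notation}

We have $\tau n = n\tau = nmn$ and $\tau m = m\tau = mnm$. So $\tau$ commutes with $H$, and $1, n, m, nm$ span $\F_p[n, m]$ over $\F_p[\tau]$. If $\tau$ is nilpotent, then $\{a, b\}$ is unipotent. If $\tau$ is algebraic, then $H$ is finite.

Suppose that $\tau$ is bijective on a definable $H$-submodule $V_1$. There, $n$ and $\tau^{-1}m$ generate a system of $2\times 2$ matrix units. So $V_1 = nV_1 \oplus mV_1$, and on identifying the second summand with the first through $n$ we get
\begin{equation}\label{e:matrices}
a = \begin{pmatrix} 1 & 1\\ 0 & 1\end{pmatrix}, \qquad b = \begin{pmatrix} 1 & 0\\ \tau & 1\end{pmatrix}.
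\end{equation}
Let $C \subseteq \End(nV_1)$ be the ring generated by the entries of the elements of $H$. If a definable endomorphism $c$ of $nV_1$ commutes with $\tau$, then $\diag(c, c)$ commutes with $a$ and $b$, hence with $H$. Applying this to $c = \tau$ and then to each entry shows that $C$ is commutative. The determinant has a definable kernel containing $a$ and $b$. Thus \emph{$H$ acts on $V_1$ through $\SL_2(C)$}.

\begin{lemma}\label{l:involution}
If $\tau$ is algebraic and not nilpotent, then $H$ contains a central involution $z$, and $\tau$ is bijective on $\ker(z+1)$.
\end{lemma}
\begin{proof}
Write $V = V_0 \oplus V_1$, with $\tau$ nilpotent on $V_0$ and bijective on $V_1 \neq 0$. Here $C$ is finite. Modulo a maximal ideal of $C$, the matrices \eqref{e:matrices} are opposite transvections, and they generate a group of even order by Dickson's theorem \cite[Theorem 2.8.4]{Gorenstein}. So $H$ contains an involution $z$.

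Since $H$ acts on $V_0$ as a $p$-group, $z$ is trivial there. On $V_1$ we have $2z = z + z^{-1} = \tr z$, so $z$ is a scalar.
\end{proof}

\begin{proposition}\label{p:pair}
Suppose that $a$ and $b$ are minimal and that $\tau$ is transcendental. Then there is an infinite definable field $\K$ of endomorphisms of $L = nV$ such that $1 + \K n \leq G$, and the restriction of $\tau$ to $L$ is a transcendental element of $\K$. In particular, $1 + nmn \in G$ and $a, b \in G^+$.
\end{proposition}
\begin{proof}
\leavevmode
\begin{step}\label{st:series}
There is an $H$-invariant decomposition $V = V_0 \oplus V_1$ with $H^\circ$ trivial on $V_0$ and $\tau$ bijective on $V_1 \neq 0$. Moreover $V_1$ has a series of connected definable submodules in which each factor $W$ is two-dimensional over the infinite field $\K_W = \End_H(W)$, with $H$ inducing $\SL_2(\K_W)$.
\end{step}
\begin{proof}
Let $D$ be the smallest definable subgroup containing $g = ab$; it is abelian. Put $N = [D : D^\circ]$ and $\psi = g^N + g^{-N} - 2$. Then $\psi$ is a monic polynomial in $\tau$ without constant term.

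Consider a maximal series of connected definable $D$-submodules of $V$. On a factor where $D^\circ$ is trivial, $\psi = 0$. On any other factor, $D$ generates a field by Zilber's Field Theorem, so $\psi$ is zero or bijective. Hence $V = V_0 \oplus V_1$, where $V_0 = \ker\psi^r$ and $V_1 = \psi^r V$. On $V_0$ the map $\tau$ is algebraic, so $H$ acts as a finite group and $H^\circ$ acts trivially. As $\tau$ is transcendental, $V_1 \neq 0$. On $V_1$ both $\psi$ and its divisor $\tau$ are bijective. For rank reasons they remain bijective on quotients of connected definable submodules by one another.

Take a maximal series of connected definable $H$-submodules of $V_1$, and a factor $W$. A finite submodule of $W$ is centralised by $g^N \in H^\circ$, so it is killed by $\psi$ and is zero. Thus $W$ is irreducible. If $\tau$ were algebraic on $W$, then $D^\circ$ would act trivially and $\psi$ would vanish there. So the field $\K_W$ of Lemma \ref{l:schur} contains a transcendental element $\bar\tau$.

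By \eqref{e:matrices}, $W$ is a module over $M_2(\K_W)$, and $H$ acts through $\SL_2(\K_W)$. By simplicity $W = \K_W^2$. The image of $H$ is infinite and contains opposite transvections. It lies neither in a Borel subgroup nor in the normaliser of a torus, so it is Zariski dense. Lemma \ref{l:lineargroups} finishes the proof.
\end{proof}

Let $C$ be the ring attached to $V_1$. Its elements, viewed as scalar matrices, lie in the ring generated by $H$ and $\tau^{-1}$. They preserve the series, and we get a ring homomorphism $c \mapsto \bar c$ from $C$ to each $\K_W$.

\begin{step}\label{st:minimal}
Let $x \in H$ be a non-trivial $p$-element which commutes with $a$ and is trivial on $V_0$. Then $nV_0 = 0$, and $x = 1 + \beta n$ for some $\beta \in C$ with $\bar\beta \neq 0$ in every $\K_W$. In particular $x$ is non-trivial on every $W$.
\end{step}
\begin{proof}
On $V_1$ we have $x = \left(\begin{smallmatrix}\alpha & \beta\\ 0 & \alpha\end{smallmatrix}\right)$ with $\alpha^2 = 1$. Since $x$ is a $p$-element, $\alpha = 1$. So $x$ is quadratic and $(x - 1)V = \beta nV_1 \leq nV$. Minimality of $a$ forces equality. Hence $nV_0 = 0$, and $\beta$ is surjective on $V_1$. For rank reasons it is then surjective on each factor.
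\end{proof}

Fix one factor $W$.

\begin{step}
The homomorphism $H \to \SL_2(\K_W)$ has finite kernel.
\end{step}
\begin{proof}
Otherwise the kernel contains a minimal infinite definable normal subgroup $M$ of $H$, which is connected. We find in $M$ a non-trivial, $a$-invariant, nilpotent $p$-subgroup of bounded exponent.

If $M$ is trivial on every factor, then $M$ itself will do. If not, then by minimality $M$ maps onto some $\SL_2(\K_{W'})$ with finite kernel, and we take the connected component of the preimage of the upper unitriangular group.

In both cases $a$ centralises a non-trivial element of this subgroup. That element is trivial on $V_0$ and on $W$, contrary to Claim \ref{st:minimal}.
\end{proof}

Let $A$ and $B$ be the connected components of the preimages in $H$ of the upper and lower unitriangular subgroups of $\SL_2(\K_W)$. They are elementary. The group $[A, a]$ is connected and finite, so $a$ centralises $A$, and Claim \ref{st:minimal} applies to the non-trivial elements of $A$. Thus $nV_0 = 0$ and $L = nV_1$.

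Put $\K = \{\beta \in C : 1 + \beta n \in H\}$. The additive map $\beta \mapsto \bar\beta$ from $\K$ to $\K_W$ is injective by Claim \ref{st:minimal}, and it is already surjective on the part coming from $A$. So it is bijective and $A = 1 + \K n$. In particular $\K$ is definable, $a \in A$ and $[A, V] = nV$. By symmetry, $b \in B$ and $[B, V] = mV$.

An element of $H$ with diagonal image normalises $A$ and $B$, so it acts on $V_1$ as some $\diag(c, c^{-1})$. It conjugates $1 + \beta n$ to $1 + c^2\beta n$. These elements $c^2$ form a multiplicative group, lie in $\K$, and map onto $\K_W^\times$. So they make up $\K\setminus\{0\}$, and $\K$ is a field.

Finally take $\beta \in \K$ with $\bar\beta\bar\tau = -1$. The element $w = (1 + \beta n)\,b\,(1 + \beta n)$ has antidiagonal image. So it conjugates $A$ to $B$, and maps $nV$ to $mV$. Its top left entry $1 + \beta\tau$ therefore vanishes, and $\tau = -\beta^{-1} \in \K$. It is transcendental because $\bar\tau$ is.
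\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

\subsection{Notations and Facts}\label{s:notations}

We need two results on torsion. Both concern a connected group $G$ of finite Morley rank.

\begin{fact}[Burdges--Cherlin, from {\cite[Theorem 3]{BC}}]\label{f:torsion}
If $G$ has an element of order $p$, then it contains a non-trivial $p$-torus or an infinite definable elementary abelian $p$-subgroup.
\end{fact}

\begin{fact}[Deloro, {\cite{DSteinberg}}]\label{f:Steinberg}
If $G$ has no infinite elementary abelian $2$-subgroup and $z \in G$ is an involution, then $C_G(z)/C_G^\circ(z)$ has exponent at most $2$.
\end{fact}

\begin{notation}\label{n:counter}
Until the end of \S\ref{s:two}, $(G, V)$ is a counterexample to part \ref{t:linear} of the Theorem, with $\rk V$ as small as possible.
\end{notation}

A non-trivial quadratic element has order $p$, and no non-trivial $p$-torus acts faithfully on $V$. So $G^+ \neq 1$ by Fact \ref{f:torsion}. Lemma \ref{l:clifford} then gives:
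\begin{equation}\label{e:finite}
\text{$V$ is a simple $G^+$-module, and $\End_{G^+}(V)$ is finite.}
\end{equation}

In \S\ref{s:field} and \S\ref{s:linear} we assume that $p$ is odd. An elementary abelian $2$-subgroup of $G$ then splits $V$ into at most $r$ eigenspaces, so it has order at most $2^r$. Hence Fact \ref{f:Steinberg} applies to $G$.

\subsection{Finding a Field}\label{s:field}

\begin{proposition}\label{p:field}
There are minimal quadratic elements $a, b \in G$ such that $\tau(a, b)$ is transcendental.
\end{proposition}
\begin{proof}
Suppose not. The minimal quadratic elements form a definable, conjugation-invariant set. By saturation, a single non-zero $P \in \F_p[X]$ satisfies $P(\tau(a, b)) = 0$ for all minimal $a$ and $b$.

\begin{step}
For minimal $a$ and $b$, the map $\tau(a, b)$ is nilpotent or bijective on $V$.
\end{step}
\begin{proof}
Suppose that it is neither, and let $z$ be given by Lemma \ref{l:involution}. Then $V^- = \ker(z + 1)$ is a non-zero, proper, connected submodule for $M = C_G^\circ(z)$. As $a$ and $b$ have odd order, they lie in $M$ by Fact \ref{f:Steinberg}.

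Let $W \leq V^-$ be a minimal infinite definable $M$-submodule. The map $\tau(a, b)$ is bijective on $W$. Hence $a$ acts non-trivially on $W$, and $C_W(M) = 0$, so that $W$ is irreducible. Since $\rk W < \rk V$, the module $W$ is linear over some field $\K$. Let $\bar M$ be the Zariski closure of the image of $M$ in $\GL_\K(W)$. It is a connected algebraic group.

On $W$, the identity $P(\tau(a, b^g)) = 0$ holds for all $g \in M$, hence for all $g \in \bar M$. The characteristic polynomial of $\tau(a, b^g)$ therefore takes finitely many values on $\bar M$, and is constant. But $a$ and $b$ are unipotent elements of $\bar M$. For a suitable $g$, both $a$ and $b^g$ lie in the unipotent radical of one Borel subgroup, and $\tau(a, b^g)$ is nilpotent. This contradicts the bijectivity of $\tau(a, b)$.
\end{proof}

Fix a minimal $a$, and put $\tau_g = \tau(a, a^g)$ for $g \in G^+$. By the claim, and since $P(\tau_g) = 0$, there is $N \geq 1$ such that $\tau_g^N \in \{0, 1\}$ for all $g$. One of these two values is taken generically on the connected group $G^+$. By Lemma \ref{l:density} it is taken everywhere. Since $\tau_1 = 0$, every $\tau_g$ is nilpotent.

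Let $X$ be the set of $G^+$-conjugates of $a$. It is a conjugacy class of $G^+\langle a\rangle$, and its two-element subsets are unipotent. By Lemma \ref{l:baer}, $X$ is unipotent. So $\sum_{x \in X}(x - 1)V$ is a proper non-zero $G^+$-submodule, contrary to \eqref{e:finite}.
\end{proof}

\subsection{The Linear Analysis}\label{s:linear}

\begin{notation}
Fix $a = 1 + n$ and $b = 1 + m$ as in Proposition \ref{p:field}. Let $L = nV$, and let $\K$ and $\tau \in \K$ be given by Proposition \ref{p:pair}. For $g \in G^+$ put
\[\varphi(g) = ng|_L \in \End(L).\]
Recall that $b \in G^+$. Since $nL = 0$, we have $\varphi(b) = \tau$ and $\varphi(b^{-1}) = -\tau$.
\end{notation}

\begin{proposition}\label{p:linear}
The ring $\End_{G^+}(V)$ is infinite.
\end{proposition}
\begin{proof}
Let $\hat J = \{\beta \in \End(L) : 1 + \beta n \in G\}$. The map $\beta \mapsto 1 + \beta n$ identifies this additive group with the definable subgroup of $G$ acting trivially on $\ker n$ and on $V/L$. For $\beta \in \hat J\setminus\{0\}$, the element $1 + \beta n$ is quadratic with commutator $\beta L$. Minimality of $a$ shows that $\beta$ is surjective and that $1 + \beta n$ is minimal too. Let $J = \hat J^\circ$; it contains $\K$.

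\begin{step}\label{st:sandwich}
For all $\beta, \gamma \in J$ and $g \in G^+$, one has $\beta\,\varphi(g)\,\gamma\,\varphi(g^{-1})\,\beta \in J$.
\end{step}
\begin{proof}
On the connected group $J \times J \times G^+$ consider
\[\theta(\beta, \gamma, g) = \beta\,\varphi(g)\,\gamma\,\varphi(g^{-1}) \in \End(L).\]
This map is polynomial on the cosets of the two copies of $J$ and of the elementary subgroups of $G^+$. Its value $\theta(1, 1, b) = -\tau^2$ is transcendental. By Lemma \ref{l:density}, no identity $Q(\theta) = 0$ with $Q \in \F_p[X]\setminus\{0\}$ holds generically. So $\theta$ is transcendental at a generic triple $(\beta, \gamma, g)$.

For such a triple, put $x = \beta n$ and $y = g\gamma ng^{-1}$. Then $1 + x$ and $1 + y$ are minimal quadratic elements, $xV = L$, and $xy + yx$ restricts to $\theta$ on $L$. By Proposition \ref{p:pair}, $G$ contains $1 + xyx = 1 + \theta\beta n$. Thus $\theta\beta \in \hat J$ generically.

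Lemma \ref{l:density}, applied with values in $\End(L)/\hat J$, shows that $\theta\beta \in \hat J$ everywhere. Finally $\theta\beta$ is additive in $\gamma$, which ranges over a connected group. So $\theta\beta \in J$.
\end{proof}

\begin{step}\label{st:JK}
$J = \K$.
\end{step}
\begin{proof}
Claim \ref{st:sandwich} with $\beta = 1$ and $g = b$ gives $\tau J\tau \subseteq J$. Equality holds for rank reasons, $\tau$ being bijective. The same claim with $g = b$ and arbitrary $\beta$ now gives $\beta J\beta \subseteq J$. Apply Lemma \ref{l:jordan}.
\end{proof}

\begin{step}\label{st:commute}
Every $\varphi(g)$, for $g \in G^+$, commutes with the subfield $\overline{\F}_p$ of $\K$.
\end{step}
\begin{proof}
By the two previous claims, $\varphi(g)\K\varphi(g^{-1}) \subseteq \K$ for all $g \in G^+$. The product $\varphi(g)\varphi(g^{-1}) \in \K$ is non-zero at $g = b$, so by Lemma \ref{l:density} it is non-zero for generic $g$. The same holds with $g^{-1}$ in place of $g$. Hence for generic $g$ the map $\varphi(g)$ is bijective, and $\varphi(g)\K\varphi(g)^{-1} \subseteq \K$.

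Let $k \in \overline{\F}_p$. For generic $g$, the element $\varphi(g)k\varphi(g)^{-1}$ is a root in $\K$ of the minimal polynomial of $k$. Since $G^+$ is connected, one root $k'$ occurs generically. By Lemma \ref{l:density}, $\varphi(g)k = k'\varphi(g)$ for \emph{all} $g \in G^+$. Taking $g = b$ gives $k' = k$.
\end{proof}

By \eqref{e:finite}, the $G^+$-translates of $L$ span $V$, and the $G^+$-translates of $\ker n$ have trivial intersection. For $k \in \overline{\F}_p$ define
\[\tilde k\Big(\sum_i g_i v_i\Big) = \sum_i g_i\, k v_i \qquad (g_i \in G^+,\ v_i \in L).\]
To see that this is well defined, suppose $\sum_i g_iv_i = 0$. For every $h \in G^+$, Claim \ref{st:commute} gives
\[nh\sum_i g_i\, k v_i = \sum_i \varphi(hg_i)\,k v_i = k\sum_i \varphi(hg_i)v_i = k\,nh\sum_i g_iv_i = 0.\]
Hence $\sum_i g_i\,kv_i = 0$. So $\tilde k$ belongs to $\End_{G^+}(V)$, and it restricts to $k$ on $L$.
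\end{proof}

Proposition \ref{p:linear} contradicts \eqref{e:finite}. This proves part \ref{t:linear} of the Theorem for odd $p$.

\subsection{Characteristic Two}\label{s:two}

Here we use three known results on groups of finite Morley rank.
\begin{itemize}
\item
An infinite simple group containing an infinite elementary abelian $2$-subgroup is algebraic over an algebraically closed field of characteristic $2$ \cite[Main Theorem]{ABC}.
\item
A connected definable $2$-group of bounded exponent acts trivially on any connected group without involutions (Alt\i nel's lemma, \cite[\S I.10]{ABC}).
\item
A perfect central extension of a simple algebraic group is algebraic \cite{AC}.
\end{itemize}

Let $p = 2$, and let $N$ be a minimal infinite definable normal subgroup of $G$. By Lemma \ref{l:clifford}, $\End_N(V)$ is finite, hence so are $C_G(N)$ and $Z(N)$. By minimality, $N$ is perfect and $N/Z(N)$ is simple.

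If $N$ had no involution, then $G^+$ would centralise it, which is impossible as $G^+$ is infinite. So $N$ has an involution, and by Fact \ref{f:torsion} it contains an infinite elementary abelian $2$-subgroup. Therefore $N$ is algebraic in characteristic $2$. It is irreducible on $V$, so $\End_N(V)$ is infinite by Fact \ref{f:Borovik}. This contradiction completes the proof of part \ref{t:linear}.

\subsection{Identification}\label{s:identification}

Part \ref{t:algebraic} now follows from Lemma \ref{l:lineargroups}. For part \ref{t:list} we use two classical results. In both, $\G$ is a simply connected simple algebraic group over an algebraically closed field $\K$ of characteristic $p$, and $L(\lambda)$ is its irreducible rational module of highest weight $\lambda$.

\begin{fact}[Steinberg, Borel--Tits, {\cite[\S10]{BT}}]\label{f:tensor}
Every finite-dimensional irreducible projective representation of the abstract group $\G(\K)$ over $\K$ comes from a tensor product of modules ${}^{\chi}L(\lambda)$, where the weights $\lambda$ are restricted and the maps $\chi: \K \to \K$ are field embeddings.
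\end{fact}

\begin{fact}[Premet--Suprunenko, \cite{PS}]\label{f:list}
Let $p$ be odd and let $\lambda \neq 0$ be restricted. Some element of $\G(\K)$ acts quadratically and non-trivially on $L(\lambda)$ if and only if $\lambda$ is in the table of \S\ref{s:theorem}.
\end{fact}

(The finite and the algebraic versions of this statement are equivalent. Indeed, the closure of a non-trivial unipotent class contains a root element, and root elements are conjugate into $\G(\F_p)$.)

\begin{proof}[Proof of part \ref{t:list}]
Let $G_1, \dots, G_k$ be the derived subgroups of the preimages in $G$ of the simple factors of $G/Z(G)$. They are quasisimple and commute with each other, and $G = Z(G)G_1\cdots G_k$, where $Z(G)$ consists of scalars. Hence $V = V_1 \otimes_\K \dots \otimes_\K V_k$, with $V_i$ irreducible under $G_i$. By Fact \ref{f:tensor}, each $V_i$ is a tensor product of non-trivial modules ${}^{\chi}L(\lambda)$ for a group $\G_i(\K)$, whose image is $G_i$.

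Let $a \neq 1$ be quadratic. Having order $p$, it acts as a tensor product of unipotent maps. At most one of these is non-trivial. For if $a_1$ and $a_2$ are both non-trivial, choose $v_j$ such that $w_j = (a_j - 1)v_j$ is non-zero and fixed by $a_j$; then
\[(a_1\otimes a_2 - 1)^2(v_1 \otimes v_2) = 2w_1\otimes w_2 \neq 0.\]
So $a$ lies in one $G_i$, and that $V_i$ has a single factor ${}^{\chi}L(\lambda)$. Since the quadratic elements generate $G$, we get $G = G_1\cdots G_k$, and every $i$ occurs in this way.

Choose a simple root $\alpha$ with $\langle\lambda, \alpha^\vee\rangle \neq 0$. In a suitable basis, $\chi(t)$ is a matrix entry of the image of the root element $u_{-\alpha}(t)$. That image is the unique unipotent lift of the corresponding element of $G_i/Z(G_i)$, so it depends definably on $t$. Hence $\chi$ is definable, and therefore surjective. Thus $G_i$ is the image of $\G_i(\K)$ in the rational module $L(\lambda)$, and Fact \ref{f:list} applies.
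\end{proof}

\subsection{Consequences}\label{s:consequences}

\begin{corollary}\label{c:stability}
Let $(G, V)$ be a module of finite Morley rank and exponent $p$, with $G$ connected, and let $a \in G$ act quadratically. Then either the conjugates of $a$ act as a unipotent set, or $a$ has non-trivial image in a definable quotient of $G$ which is a simple algebraic group of characteristic $p$.

In particular, if $G$ is simple and faithful and $a \neq 1$, then $G$ is algebraic.
\end{corollary}
\begin{proof}
Take a maximal series of connected definable submodules. If $a$ is trivial on every factor, we are in the first case. Otherwise $a$ is non-trivial on some factor $W$, hence on the irreducible module $W/C_W(G)$. There it is not a scalar, and parts \ref{t:linear} and \ref{t:algebraic} of the Theorem apply.
\end{proof}

\begin{corollary}\label{c:ff}
Let $(G, V)$ be a faithful, irreducible module of finite Morley rank and exponent $p$, with $G$ connected. Suppose that some elementary subgroup $A \neq 1$ satisfies $\rk A + \rk C_V(A) \geq \rk V$. Then $V$ is linear and $G/Z(G)$ is a direct product of simple algebraic groups.
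\end{corollary}
\begin{proof}
We follow Thompson's replacement argument \cite[\S8.2]{Gorenstein}. Among the non-trivial elementary subgroups, choose $A$ with $f(A) = \rk A + \rk C_V(A)$ maximal, and then with $\rk A$ minimal. Let $v \in V$, $M = [A, v]$ and $B = C_A(M)$.

Suppose that $x, y \in A$ satisfy $(x - y)v \in C_V(A)$. Then $(y^{-1}x - 1)v \in C_V(A)$, so $y^{-1}x \in B$ because $A$ is abelian. Hence $\rk A - \rk B \leq \rk M - \rk C_M(A)$, that is,
\[\rk B + \rk(M + C_V(A)) \geq f(A) \geq \rk V.\]
If $B$ were finite, we would have $V = [A, V] + C_V(A)$, and unipotence would force $A = 1$. So $B^\circ \neq 1$ and $f(B^\circ) \geq f(A)$, whence $B = A$.

As $v$ was arbitrary, $A$ centralises $[A, V]$. Its elements are therefore quadratic, and the Theorem applies.
\end{proof}

\begin{remark*}
The conjecture of \S\ref{S:Introduction} is not settled here for groups without quadratic elements. Lemma \ref{l:density} needs only an element of order $p$ to be of use. Quadraticity is essential in \S\ref{s:pairs}, where it forces two elements to generate a ring of $2\times 2$ type, and we know of no replacement for this even when $(a-1)^3 = 0$.
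\end{remark*}

\begin{thebibliography}{99}

\bibitem{AL} J.~Alperin and R.~Lyons. On conjugacy classes of $p$-elements. \emph{J. Algebra} 19 (1971).

\bibitem{ABC} T.~Alt\i nel, A.~Borovik and G.~Cherlin. \emph{Simple Groups of Finite Morley Rank}. Mathematical Surveys and Monographs 145, American Mathematical Society, 2008.

\bibitem{AC} T.~Alt\i nel and G.~Cherlin. On central extensions of algebraic groups. \emph{J. Symbolic Logic} 64 (1999).

\bibitem{BB} A.~Berkman and A.~Borovik. Groups of finite Morley rank with a generically multiply transitive action on an abelian group. \emph{Model Theory} 1 (2022).

\bibitem{BT} A.~Borel and J.~Tits. Homomorphismes ``abstraits'' de groupes alg\'ebriques simples. \emph{Ann. of Math.} 97 (1973).

\bibitem{BFinite} A.~Borovik. Finite group actions on abelian groups of finite Morley rank. arXiv:2008.00604.

\bibitem{BDRank3} A.~Borovik and A.~Deloro. Rank 3 bingo. \emph{J. Symbolic Logic} 81 (2016).

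\bibitem{BDSurvey} A.~Borovik and A.~Deloro. Binding groups, permutation groups and modules of finite Morley rank. arXiv:1909.02813.

\bibitem{BNGroups} A.~Borovik and A.~Nesin. \emph{Groups of Finite Morley Rank}. Oxford University Press, 1994.

\bibitem{BC} J.~Burdges and G.~Cherlin. Semisimple torsion in groups of finite Morley rank. \emph{J. Math. Log.} 9 (2009).

\bibitem{Chermak} A.~Chermak. Quadratic pairs. \emph{J. Algebra} 277 (2004).

\bibitem{DActions} A.~Deloro. Actions of groups of finite Morley rank on small abelian groups. \emph{Bull. Symbolic Logic} 15 (2009).

\bibitem{DSteinberg} A.~Deloro. Steinberg's torsion theorem in the context of groups of finite Morley rank. \emph{J. Group Theory} 12 (2009).

\bibitem{DStudy} A.~Deloro. For a study of definable representations of algebraic groups. arXiv:1510.06302.

\bibitem{DW} A.~Deloro and F.~Wagner. Linearisation in model theory. Preprint.

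\bibitem{Gorenstein} D.~Gorenstein. \emph{Finite Groups}. Second edition, Chelsea, 1980.

\bibitem{LW} J.~Loveys and F.~Wagner. Le Canada semi-dry. \emph{Proc. Amer. Math. Soc.} 118 (1993).

\bibitem{MP} D.~Macpherson and A.~Pillay. Primitive permutation groups of finite Morley rank. \emph{Proc. London Math. Soc.} 70 (1995).

\bibitem{Poizat} B.~Poizat. Quelques modestes remarques \`a propos d'une cons\'equence inattendue d'un r\'esultat surprenant de Monsieur Frank Olaf Wagner. \emph{J. Symbolic Logic} 66 (2001).

\bibitem{PS} A.~Premet and I.~Suprunenko. Quadratic modules for Chevalley groups over fields of odd characteristics. \emph{Math. Nachr.} 110 (1983).

\bibitem{Thompson} J.~G.~Thompson. Quadratic pairs. In \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, Tome 1. Gauthier-Villars, 1971.

\bibitem{Timmesfeld} F.~G.~Timmesfeld. Abstract root subgroups and quadratic action. \emph{Adv. Math.} 142 (1999).

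\end{thebibliography}

\end{document}
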